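# A short proof of the extension theorem for adapted one-forms on klt pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez proved that adapted reflexive 1-forms on a cover of a klt orbifold are regular on any resolution of the cover. His proof combines orbifold charts in codimension two with Saito's theory of Hodge modules. We give a direct proof that uses neither. We examine the divisor along which the form has its worst pole. Bogomolov–Sommese vanishing forces the general fibres of this divisor to be curves, and a degree computation excludes that case. The residue theorem then removes logarithmic poles. The proof works for arbitrary rational boundary coefficients.

## 1. Statement and background

All varieties are complex. Let $X$ be a normal variety of dimension $n$, and let $\Delta$ be a $\mathbb Q$-divisor on $X$ with coefficients in $[0,1]$. An *adapted morphism* is a quasi-finite morphism $\gamma\colon Y\to X$, with $Y$ normal of dimension $n$, such that $\gamma^*\Delta$ is integral.

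Near a general point of a prime divisor $P\subset Y$ there are analytic coordinates in which
$$P=\{y_1=0\},\qquad (x_1,\dots,x_n)=\gamma(y)=(y_1^e,y_2,\dots,y_n),\qquad \Delta=\delta\cdot\{x_1=0\},$$
possibly with $\delta=0$. A rational 1-form on $Y$ is *adapted* if, for every $P$, it is there a holomorphic combination of
$$x_1^{-\delta}dx_1=e\,y_1^{e(1-\delta)-1}dy_1,\quad dx_2,\ \dots,\ dx_n. \tag{1}$$
Adapted forms constitute a reflexive sheaf $\Omega^{[1]}_{(X,\Delta,\gamma)}$; compare [CP19, §5]. A *$\mathcal C$-pair* is a pair whose coefficients have the form $1-1/m$ with $m\in\mathbb N_{\ge2}\cup\{\infty\}$. For such pairs our sheaf is the one in [Nú24], since that sheaf is reflexive and is generated by (1) in codimension one.

**Theorem.** *Let $(X,\Delta)$ be klt, let $\gamma\colon Y\to X$ be an adapted morphism, and let $\pi\colon\tilde Y\to Y$ be a resolution of singularities. Then the pull-back of rational forms induces a morphism*
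$$\Omega^{[1]}_{(X,\Delta,\gamma)}\longrightarrow\pi_*\Omega^1_{\tilde Y}.$$

### Previous results

For $Y=X$ and $\Delta=0$, the theorem is due to Greb, Kebekus, Kovács and Peternell [GKKP11]. For klt $\mathcal C$-pairs it is the main theorem of Núñez [Nú24]. The difficulty is that $Y$ may have arbitrarily bad normal singularities. Kebekus, Rousseau and Touzet later proved a logarithmic version for dlt $\mathcal C$-pairs [KRT26, Theorem 1.6].

Núñez's proof has two parts.

**(a)** Outside codimension three, he constructs smooth analytic orbifold charts for $(X,\Delta)$. This uses cyclic covers and the structure theory of klt spaces in codimension two [GKKP11, §9]. He then proves extension on the fibre product of $Y$ with a chart and descends it to $Y$.

**(b)** He extends across the remaining set by a variant of Flenner's theorem [Fle88]. He derives this from Saito's decomposition theorem and the methods of Kebekus and Schnell [KS21].

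Part (b) can be made more elementary with existing tools. One adapts Graf's proof of the logarithmic Flenner theorem [Gra19] and then applies a theorem of Graf and Kovács [GK14, Theorem 3.1]. This still leaves all of part (a).

### What is new

The proof below dispenses with part (a) as well as with Hodge modules. The new idea is to measure poles on $\tilde Y$ against an ideal that comes from $X$. The worst pole then controls the poles along all divisors lying above the same divisor over $X$. As a result, the codimension-two case becomes a single degree computation (Step 3), in which adaptedness is used only through forms of top degree.

We need no classification or uniformisation of klt singularities, no auxiliary adapted covers, and no induction on dimension. We quote no extension theorem for 1-forms. Since no orbifold charts occur, the coefficients of $\Delta$ need not have the form $1-1/m$.

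The choice of an extremal divisor and the use of Bogomolov–Sommese vanishing in Step 2 follow Graf [Gra15, Proposition 4.1], [Gra19]. Adjunction along an exceptional divisor is also used in [GKKP11]. Step 4 proves the Graf–Kovács theorem, due to Wahl [Wah85] for surfaces, with a maximum argument in place of their slicing and induction.

## 2. Tools

Besides resolution of singularities and basic birational geometry, we use three classical results.

* **Bogomolov–Sommese vanishing** [EV92, Corollary 6.9]. Let $F$ be a smooth projective variety, $D_F$ a simple normal crossing (snc) divisor, and $L$ a line bundle. If there is a nonzero map $L\to\Omega^1_F(\log D_F)$, then $\kappa(L)\le1$.
* **Rationality** [KM98, Theorem 5.22]. If $(X,\Delta)$ is dlt, in particular if it is klt, then $X$ has rational singularities. We need this only in codimension two.
* **Lipman's theorem** [Lip69, Theorem 12.1]. On a resolution of a two-dimensional normal local ring with a rational singularity, a line bundle of nonnegative degree on every exceptional curve is globally generated.

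As usual, a *divisor over* a variety is a prime divisor on a normal birational model mapping to it, identified with its valuation. The following consequence of Lipman's theorem is well known; compare [Göh75].

**Lemma.** *Let $X$ have rational singularities, and let $G$ be a divisor over $X$ whose centre has codimension two. After shrinking $X$ around the generic point $x$ of the centre, there is a projective birational morphism $X'\to X$, with $X'$ normal, whose only exceptional prime divisor is $G$, and such that $-G$ is $\mathbb Q$-Cartier and ample over $X$.*

*Proof.* Take a resolution of $\operatorname{Spec}\mathcal O_{X,x}$ on which $G$ appears. The intersection matrix of the exceptional curves is negative definite. So there is an integral exceptional divisor $H$ with $H\cdot G>0$ and with degree zero on the other exceptional curves. The coefficient of $G$ in $H$ is negative, because $H^2<0$. By Lipman's theorem, $H$ is globally generated. The Stein factorisation of the associated morphism contracts exactly the exceptional curves other than $G$, and $H$ descends to an ample Cartier divisor. Spread this model out over a neighbourhood of $x$. ∎

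**Logarithmic orders.** We identify rational functions and forms with their pull-backs. Let $P$ be a divisor over $Y$. For a rational $p$-form $\alpha$, let $\nu_P(\alpha)$ be its order of vanishing along $P$ *as a section of $\Omega^p(\log P)$*. We use the same convention for pluricanonical forms. On functions, $\nu_P$ is the usual order. Clearly
$$\nu_P(\alpha\wedge\beta)\ge\nu_P(\alpha)+\nu_P(\beta),\qquad \nu_P(df/f)\ge0 .$$

The restriction of $\nu_P$ to $\mathbb C(X)$ equals $e_P\operatorname{ord}_G$ for an integer $e_P\ge1$ and a divisor $G$ over $X$ [KM98, Lemma 2.45]. We say that $P$ *lies above* $G$. Let $A(G)$ be the log discrepancy of $G$ with respect to $(X,\Delta)$. If an $r$-canonical form $\omega$ generates $\mathcal O_X(r(K_X+\Delta))$, its logarithmic order along $G$ is $rA(G)$, by definition. A logarithmic frame along $G$ pulls back to a logarithmic frame along $P$, because $x_1=y_1^{e}$ gives $dx_1/x_1=e\,dy_1/y_1$. Hence
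$$\nu_P(\omega)=r\,e_P\,A(G). \tag{2}$$

## 3. Proof of the theorem

The assertion is local on $Y$ and independent of the resolution. So we may assume that:

* $X$ and $Y$ are affine;
* $\mathcal O_X(r(K_X+\Delta))$ has a generator $\omega$, for some sufficiently divisible $r>0$;
* $\pi$ is projective, and the sum $D=\sum E_i$ of its exceptional prime divisors is snc.

Let $\sigma\neq0$ be an adapted form on $Y$. The forms (1) are regular, since $\delta<1$. Thus the poles of $\sigma$ on $\tilde Y$ lie in $D$. We must show that there are none.

By a *fibre of $E_i$* we mean a connected component $F$ of a general fibre of $E_i\to\pi(E_i)$. It is smooth and projective of positive dimension, and $(D-E_i)|_F$ is snc.

### Step 1. A negative divisor coming from $X$

Each $E_i$ lies above a divisor $G_i$ over $X$. Choose a projective resolution $\tilde X\to X$ on which all the $G_i$ appear. It is the blow-up of an ideal $\mathfrak a=(g_0,\dots,g_\ell)\subset\mathcal O(X)$ [Har77, II.7.17]. After multiplying $\mathfrak a$ by a nonzero function vanishing on $\gamma(\pi(D))$, we have $m_i:=\nu_{E_i}(\mathfrak a)>0$ for all $i$. Put $M=\sum m_iE_i$.

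The $g_j$ are sections of $\mathcal O_{\tilde Y}(-M)$ that do not all vanish along $E_i$. They define the generically finite map $E_i\dashrightarrow G_i\subset X\times\mathbb P^\ell$, whose first component is constant on the fibres of $E_i$. Therefore
$$-M|_F\ \text{ is big for every fibre $F$ of every $E_i$.} \tag{3}$$

### Step 2. The worst pole

Let $N=\sum k_iE_i$ be the smallest effective divisor such that $\sigma$ is a section of $\Omega^1_{\tilde Y}(\log D)(N)$. In Steps 2 and 3 we assume $N\ne0$ and derive a contradiction.

Put $t=\max_i k_i/m_i>0$, and let $E$ be a component attaining the maximum. We have $N\le tM$ and $\mathfrak a\mathcal O_{\tilde Y}\subset\mathcal O_{\tilde Y}(-M)$. Since $\Omega^1_{\tilde Y}(\log D)$ is locally generated by forms $df/f$, it follows that
$$\nu_P(\sigma)\ge-t\,\nu_P(\mathfrak a)\quad\text{for every divisor $P$ over $Y$, with equality for $P=E$.} \tag{4}$$

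Let $F$ be a fibre of $E$ and put $L=\mathcal O_{\tilde Y}(-N)|_F$. The divisor $tM-N$ is effective and does not contain $E$, so $L$ is big by (3). By the minimality of $N$, the form $\sigma$ gives a nonzero map $L\to\Omega^1_{\tilde Y}(\log D)|_F$. With $D'=(D-E)|_E$, consider the residue and conormal sequences
$$0\to\Omega^1_E(\log D')|_F\to\Omega^1_{\tilde Y}(\log D)|_F\xrightarrow{\ \operatorname{res}\ }\mathcal O_F\to0,$$
$$0\to\mathcal O_F^{\oplus\dim\pi(E)}\to\Omega^1_E(\log D')|_F\to\Omega^1_F(\log D'|_F)\to0 .$$
Since $\operatorname{Hom}(L,\mathcal O_F)=0$, our map has zero residue and induces a nonzero map $L\to\Omega^1_F(\log D'|_F)$. Bogomolov–Sommese vanishing gives $\dim F=\kappa(L)\le1$. So $F$ is a curve and $\dim\pi(E)=n-2$.

We restate this in terms of $n$-forms. Let $w$ be a local equation of $E$, and let $k$ be the coefficient of $E$ in $N$. We have shown that $w^k\sigma$ has no residue along $E$, so it is regular at the generic point of $E$. We have also shown that it restricts to a nonzero form on $F$. Choose $z_1,\dots,z_{n-2}\in\mathcal O(X)$ algebraically independent on $\gamma(\pi(E))$, and put
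$$\alpha=\sigma\wedge dz_1\wedge\dots\wedge dz_{n-2}.$$
The $dz_j$ span the conormal bundle of a general $F$ in $E$. Hence $w^k\alpha\wedge dw$ generates $\Omega^n_{\tilde Y}$ at the generic point of $E$. Writing a nonzero rational function $f$ as a power of $w$ times a unit, we obtain
$$\nu_E\Big(\alpha\wedge\frac{dw}w\Big)=\nu_E(\sigma),\qquad \alpha\wedge\frac{df}f=\big(\nu_E(f)+O(w)\big)\,\alpha\wedge\frac{dw}w, \tag{5}$$
where $O(w)$ denotes a rational function vanishing along $E$.

### Step 3. A degree computation

Let $E$ lie above $G$. The centre of $G$ on $X$ has codimension two. Take $X'\to X$ as in the Lemma, shrinking $X$ and replacing $Y$ by the preimage. Let $Y'$ be the normalisation of the component of $X'\times_XY$ that dominates $Y$. Then $Y'\to Y$ is projective and birational, and $\gamma'\colon Y'\to X'$ is quasi-finite.

Consequently, every prime divisor of $Y'$ either lies above $G$ or is the strict transform of a divisor on $Y$. The centre $E'$ of $E$ on $Y'$ dominates $G$, so it is a divisor, birational to $E$.

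Since $A(G)\ge0$, the rational number
$$c=t\operatorname{ord}_G(\mathfrak a)+A(G)$$
is positive. Replacing $\omega$ by a power and $r$ by the corresponding multiple, we may assume that $rcG$ is Cartier. Put $B=\gamma'^*(rcG)$. Then $-B$ is ample over $Y$, and $E'$ is covered by complete curves contracted in $Y$. Therefore
$$H^0\big(E',\mathcal O_{Y'}(B)|_{E'}\big)=0. \tag{6}$$

We now construct a nonzero section. Let $f$ be an equation of $rcG$ on an open set $U\subset X'$ meeting $G$, and put
$$h_f=\frac{(\alpha\wedge df/f)^{\otimes r}}{\omega}\in\mathbb C(Y).$$
We claim that $h_f$ is a section of $\mathcal O_{Y'}(B)$ over $\gamma'^{-1}(U)$. By normality, it suffices to check this along each prime divisor $P$ of that open set.

* Suppose that $P$ comes from a divisor on $Y$. Then $df/f$ and the $dz_j$ are regular forms on $X$ at a general point of $\gamma(P)$. So they, like $\sigma$, are holomorphic combinations of the forms (1). There $\omega$ is a unit times the $r$-th power of the wedge product of the forms (1). Hence $\nu_P(h_f)\ge0$.
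* Suppose that $P$ lies above $G$. Then (2) and (4) give
$$\nu_P(h_f)\ \ge\ r\,\nu_P(\sigma)-\nu_P(\omega)\ \ge\ -r\,e_P\,c\ =\ -\operatorname{mult}_PB .$$

This proves the claim. For $P=E'$ both inequalities are equalities, by (5) and (4), because $\nu_E(f)=r\,e_E\,c\neq0$. So the section $h_f$ does not vanish identically on $E'$.

If $g$ is another such local equation, then $\nu_E(g)=\nu_E(f)$. By (5), the function $h_f/h_g$ restricts to $1$ on $E'$. The restrictions of the sections $h_f$ therefore glue to a nonzero section of $\mathcal O_{Y'}(B)|_{E'}$, contradicting (6).

Thus $N=0$. That is, on the original $\tilde Y$ we have $\sigma\in H^0\big(\tilde Y,\Omega^1_{\tilde Y}(\log D)\big)$.

### Step 4. The residues vanish

Let $\rho_j\in\mathcal O(E_j)$ be the residue of $\sigma$ along $E_j$, and suppose that not all $\rho_j$ are zero. Among the sets $\pi(E_j)$ with $\rho_j\ne0$, choose one of maximal dimension, and let $y$ be a general point of it. Every $E_j$ with $\rho_j\neq0$ that meets $\pi^{-1}(y)$ has this same image. So the components of $E_j\cap\pi^{-1}(y)$ are fibres of $E_j$ in our sense, and $\rho_j$ is constant on each of them.

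Among these finitely many fibres, choose $F\subset E_i$ on which $|\rho_i|/m_i$ is largest. This value is nonzero because $y$ is general. After multiplying $\sigma$ by a constant, we have
$$\rho_i=m_i\ \text{ on }F,\qquad |\rho_j|\le m_j\ \text{ on }E_j\cap\pi^{-1}(y)\ \text{ for all }j. \tag{7}$$

Let $C\subset F$ be a general complete intersection curve of very ample divisors, with $C=F$ if $\dim F=1$. By (3), $M\cdot C<0$. Let $f$ be a local equation of $M$ at some point of $C$. Then $\operatorname{div}(f)=M+\Gamma$ with $C\not\subset\operatorname{Supp}\Gamma$. The residue of $\sigma-df/f$ along $E_i$ vanishes on $C$. By the residue sequence, this form therefore restricts to a rational 1-form $\theta$ on $C$.

Near a point $q\in C$, let $w_j$ be equations of the $E_j$ through $q$, and let $g$ be an equation of $\Gamma$. Then
$$\sigma-\frac{df}f=\sum_j(a_j-m_j)\frac{dw_j}{w_j}-\frac{dg}g+(\text{a regular form}),$$
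where $a_j$ is regular and $a_j|_{E_j}=\rho_j$. The term $j=i$ drops out on $C$. Since $-\Gamma\cdot C=M\cdot C$, the residue theorem for $\theta$ reads
$$0=M\cdot C+\sum_{j\ne i}\ \sum_{q\in C\cap E_j}\big(\rho_j(q)-m_j\big)\,(E_j\cdot C)_q .$$
The first term is negative, and by (7) all the others have nonpositive real part. This is a contradiction.

Hence all residues vanish, and $\sigma$ is regular on $\tilde Y$. ∎

## 4. Boundary components of coefficient one

The same proof applies if $(X,\Delta)$ is log canonical and $X$ has rational singularities, for instance if $(X,\Delta)$ is dlt as in [KRT26]. Put $T=\gamma^{-1}(\operatorname{Supp}\lfloor\Delta\rfloor)$, and let $\pi$ be a log resolution of $(Y,T)$. Add the strict transform of $T$ to $D$, but not to $M$ or $N$.

Steps 1–3 use only $A(G)\ge0$ and rationality. They show that every adapted 1-form has at most logarithmic poles along $D$. Step 4, applied over $Y\setminus T$, shows that these poles lie in $\pi^{-1}(T)$.

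## References

[CP19] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019), 1–49.

[EV92] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[Fle88] H. Flenner, *Extendability of differential forms on nonisolated singularities*, Invent. Math. 94 (1988), 317–326.

[Göh75] H. Göhner, *Semifactoriality and Muhly's condition (N) in two dimensional local rings*, J. Algebra 34 (1975), 403–429.

[Gra15] P. Graf, *Bogomolov–Sommese vanishing on log canonical pairs*, J. reine angew. Math. 702 (2015), 109–142.

[Gra19] P. Graf, *A note on Flenner's extension theorem*, arXiv:1905.01983.

[GK14] P. Graf, S. Kovács, *An optimal extension theorem for 1-forms and the Lipman–Zariski conjecture*, Doc. Math. 19 (2014), 815–830.

[GKKP11] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011), 87–169.

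[Har77] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[KM98] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[KRT26] S. Kebekus, E. Rousseau, F. Touzet, *Irregularities of special $\mathcal C$-pairs*, arXiv:2601.07318.

[KS21] S. Kebekus, C. Schnell, *Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities*, J. Amer. Math. Soc. 34 (2021), 315–368.

[Lip69] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969), 195–279.

[Nú24] P. Núñez, *Extension of adapted differentials on klt orbifolds*, arXiv:2411.17268.

[Wah85] J. Wahl, *A characterization of quasi-homogeneous Gorenstein surface singularities*, Compositio Math. 55 (1985), 269–288.
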